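\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofofclaim}{\par\noindent\emph{Proof of claim.} }{\hfill$\lozenge$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\res}{res}

\title{Planar Stable Set Polytopes with Quadratic Chvátal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Chvátal rank} of a polytope counts the rounds of Gomory-Chvátal cuts that lead
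to its integral hull. For polytopes in $[0,1]^n$ the worst case is $\Theta(n^2)$, by a
lower bound of Rothvoß and Sanità (2012) and an upper bound of Del Pia (2026). The
polytopes behind the lower bound are made for the purpose, from random numbers with
$\Theta(n)$ bits.

We show that the worst case already occurs for the edge relaxation of the stable set
problem in a planar graph of maximum degree $3$ and treewidth $3$. The order $n^2$, the
degree and the treewidth are all best possible, and to our knowledge no superlinear bound
was known for any class of graphs. A second construction, with maximum degree $3$, is
deterministic. It gives explicit instances of quadratic rank for set covering, set
partitioning, knapsack, maxcut and ATSP as well. The main idea is to let the optimal
stable sets carry out a repeated division by two, which real weights can follow exactly
and small integral weights cannot.
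\end{abstract}

\section{Introduction}

Let $P\subseteq\R^n$ be a polytope and let $P_I:=\conv(P\cap\Z^n)$ be its integral hull.
Rounding down the right hand side of a valid inequality with integral coefficients loses
no integral point. Doing so for all such inequalities at once gives the
\emph{Gomory-Chvátal closure}
\[
 P':=\bigcap_{c\in\Z^n}\big\{x\in\R^n \mid cx\le\lfloor\max\{cy\mid y\in P\}\rfloor\big\}.
\]
We write $P^{(0)}:=P$ and $P^{(k+1)}:=(P^{(k)})'$. The \emph{Chvátal rank} $\rk(P)$ is
the least $k$ with $P^{(k)}=P_I$.

For $P\subseteq[0,1]^n$, Bockmayr, Eisenbrand, Hartmann and Schulz~\cite{BEHS} proved
$\rk(P)\le O(n^3\log n)$, and Eisenbrand and Schulz~\cite{ES} lowered this to
$O(n^2\log n)$. The lower bounds remained linear~\cite{ES,PS} until Rothvoß and
Sanità~\cite{RS} found polytopes of rank $\Omega(n^2)$. Very recently Del Pia~\cite{DP}
showed that every polytope in $[0,1]^n$ has rank $O(n^2)$. So the order of magnitude
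in~\cite{RS} cannot be raised.

These results do not say whether quadratic rank occurs for relaxations that one would
actually write down. The polytope of~\cite{RS} is the convex hull of one fractional point
and of all $0/1$ solutions to a semi-random knapsack constraint with exponentially large
coefficients. It is not explicit, and it is not given by a short list of inequalities.
Natural relaxations were studied by Chvátal, Cook and Hartmann~\cite{CCH}, who treated
stable set, set covering, set partitioning, knapsack, maxcut and ATSP, among others. Their
lower bounds are at most linear in the number of variables. We are not aware of an earlier
superlinear bound for any family in the $0/1$ cube that is described by polynomially many
inequalities with coefficients in $\{0,\pm1\}$.

In this paper we obtain the quadratic bound for the \emph{edge relaxation}
\[
 \FRAC(G):=\{x\in[0,1]^V\mid x_u+x_v\le1\ \text{ for all }uv\in E\}
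\]
of the stable set problem in a graph $G=(V,E)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n$ there is a planar graph $G$ with $n$ vertices, maximum degree at most $3$
and treewidth at most $3$ such that $\FRAC(G)$ has Chvátal rank $\Omega(n^2)$.
\end{theorem}

Apart from the bounds $0\le x\le 1$, this polytope has at most $3n/2$ constraints, each
with two variables and unit coefficients. The rank is optimal up to a constant factor
by~\cite{DP}. Neither occurrence of the number $3$ can be replaced by $2$. Indeed, for
graphs of treewidth at most $2$, which include those of maximum degree at most $2$, the
odd cycle inequalities complete the description of the integral hull~\cite{BU}, so the
rank is at most $1$. Thus the worst-case rank jumps from $1$ to $\Theta(n^2)$ between
treewidth $2$ and treewidth $3$.

The graph in Theorem~\ref{thm:main} depends on a string of random signs. If we drop
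planarity and treewidth, no randomness is needed.

\begin{theorem}\label{thm:explicit}
A deterministic algorithm constructs, in time polynomial in $n$, a graph $G$ with $n$
vertices and maximum degree at most $3$ such that $\FRAC(G)$ has Chvátal rank
$\Omega(n^2)$.
\end{theorem}

\begin{corollary}\label{cor:others}
One can construct in deterministic polynomial time instances with $O(n)$ variables and
Chvátal rank $\Omega(n^2)$ for the standard relaxations of set covering and set
partitioning, for the relaxation $\{x\in[0,1]^m\mid ax\le\beta\}$ of a single knapsack
constraint, and for the cycle relaxation of maxcut. The subtour relaxation of ATSP on $n$
cities has rank $\Omega(n^2)$, and this is attained on a face with $O(n)$ arcs.
\end{corollary}

\section{Outline}

We first describe the proof of Theorem~\ref{thm:main} informally.
\begin{enumerate}
\item[(1)] \emph{The progress of the closure.} As in~\cite{RS}, we follow a segment that
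leaves $P_I$ at a boundary point $x^0$. Ours is $x^*(\varepsilon):=x^0+\varepsilon e_v$
for a single coordinate $v$. A cut with normal vector $c$ removes at most $1/c_v$ from
this segment. It removes nothing unless $x^0$ is within $\varepsilon c_v$ of being optimal
for $c$ over $P_I$. So it suffices to show that $x^0$ is $\Omega(N)$ away from optimal for
all integral $c$ with $N\le c_v\le2^{\kappa N}$, where $N=\Theta(n)$ and $\kappa>0$ is a
constant. Then each of $\Omega(N)$ halvings of $\varepsilon$ takes $\Omega(N)$ rounds.

\item[(2)] \emph{Local moves are linear equations.} We let $x^0$ be the average of a
family of stable sets in which many local changes can be made independently. If $x^0$ is
optimal for $c$, then no such change affects the weight, which is a linear equation on
$c$. If these equations are violated, the violations add up to a lower bound on the
distance from optimality.

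\item[(3)] \emph{Division by two.} For given signs $\eta_1,\ldots,\eta_N$ we design a
planar graph whose equations read
\begin{equation}\label{eq:system}
 u_0=0,\qquad t_i=t_{i-1},\qquad 2u_i=u_{i-1}+\eta_it_i\qquad(i=1,\ldots,N),
\end{equation}
where $t_0=c_v$. There is a real solution with $t_0=1$, and it certifies that the segment
does leave $P_I$. For random signs, on the other hand, integers with
$N\le t_0\le2^{\kappa N}$ violate~\eqref{eq:system} by $\Omega(N)$ in total. This takes
the place of the badly approximable random vector in~\cite{RS}. Since only the two numbers
$t_i$ and $u_i$ are passed from one step to the next, treewidth $3$ is enough.
\end{enumerate}

\section{From hard points to the Chvátal rank}

For a polytope $P\subseteq\R^V$ and a point $x^0\in P_I$, define the \emph{defect} of
$c\in\R^V$ as
\[
 \Delta(c):=\max\{cx\mid x\in P_I\}-cx^0\ \ge 0 .
\]

\begin{definition}
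Let $\kappa>0$ and $v\in V$. The pair $(x^0,v)$ is \emph{$(N,\kappa)$-hard} for $P$ if
\begin{enumerate}
\item[(H1)] $x^0+\kappa e_v\in P$;
\item[(H2)] $x^0+\varepsilon e_v\notin P_I$ for all $\varepsilon>0$;
\item[(H3)] $\Delta(c)\ge\kappa\min\{|c_v|,N\}$ for all $c\in\Z^V$ with
$|c_v|\le2^{\kappa N}$.
\end{enumerate}
\end{definition}

The next lemma adapts the argument of~\cite[Section~3]{RS} to this setting.

\begin{lemma}\label{lem:rank}
If $P$ has an $(N,\kappa)$-hard pair and $\kappa N\ge2$, then
$\rk(P)\ge\frac{\kappa N}{2}\ln(2^{\kappa N}/N)$. For constant $\kappa$ this is
$\Omega(N^2)$.
\end{lemma}
\begin{proof}
Put $\gamma:=\kappa N$, $M:=2^{\kappa N}$ and $x^*(\varepsilon):=x^0+\varepsilon e_v$.
Suppose that $x^*(\varepsilon)\in P^{(k)}$ with $\gamma/M\le\varepsilon\le\kappa$, and let
$\varepsilon':=(1-1/\gamma)\varepsilon$. We show that $x^*(\varepsilon')\in P^{(k+1)}$.

Let $cx\le\beta$ be valid for $P^{(k)}$ with $c\in\Z^V$. If
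$\varepsilon'c_v\le\Delta(c)$, then
$cx^*(\varepsilon')\le\max\{cx\mid x\in P_I\}\le\lfloor\beta\rfloor$. Otherwise $c_v>0$
and $\Delta(c)<\varepsilon c_v\le\kappa c_v$. In this case $\varepsilon c_v\ge\gamma$.
This is clear if $c_v>M$. If $c_v\le M$, then the minimum in (H3) must be $N$, so
$\gamma\le\Delta(c)<\varepsilon c_v$. Hence
\[
 cx^*(\varepsilon')=cx^*(\varepsilon)-\varepsilon c_v/\gamma\le\beta-1<\lfloor\beta\rfloor .
\]

Now let $\varepsilon_k:=\kappa(1-1/\gamma)^k\ge\kappa e^{-2k/\gamma}$. This is at least
$\gamma/M$ as long as $k\le\frac\gamma2\ln(M/N)$. By (H1) and induction,
$x^*(\varepsilon_{k+1})\in P^{(k+1)}$ for all these $k$. By (H2), none of these points
lies in $P_I$.
\end{proof}

To move lower bounds between polytopes we use a standard tool that goes back
to~\cite{CCH}.

\begin{lemma}\label{lem:transfer}
Let $Q\subseteq\R^n$ and $P\subseteq\R^m$ be polytopes, let $F$ be a face of $P$ (possibly
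$F=P$), and let $\varphi:\R^n\to\R^m$ be an injective affine map with integral
coefficients. If $\varphi(Q)\subseteq F$ and $F\cap\Z^m\subseteq\varphi(Q\cap\Z^n)$, then
$\rk(P)\ge\rk(Q)$.
\end{lemma}
\begin{proof}
We have $\varphi(Q^{(k)})\subseteq P^{(k)}$ by induction on $k$. Indeed, if $cy\le\beta$
is valid for $P^{(k)}$ and $c$ is integral, then $c\varphi(x)\le\beta$ is valid for
$Q^{(k)}$. Its left hand side has integral coefficients and an integral constant term, so
$c\varphi(x)\le\lfloor\beta\rfloor$ holds on $Q^{(k+1)}$. For $k=\rk(P)$ we get
$\varphi(Q^{(k)})\subseteq P_I\cap F=\conv(F\cap\Z^m)\subseteq\varphi(Q_I)$, and so
$Q^{(k)}=Q_I$.
\end{proof}

To \emph{stretch} a vertex $v$ of a graph, replace it by a tree, whose nodes we call the
\emph{copies} of $v$. Subdivide every edge of this tree once, and reattach each edge at
$v$ to some copy. (See~\cite{LT} for the effect of this operation on lift-and-project
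ranks.) Stretching does not decrease $\rk(\FRAC(G))$. To see this, let $\varphi$ put $x_v$
on the copies and $1-x_v$ on the subdivision vertices, and apply Lemma~\ref{lem:transfer}
to the face on which all edges of the subdivided tree are tight. Adding isolated vertices
does not decrease the rank either. So for both theorems it suffices to find graphs with
$O(N)$ vertices and rank $\Omega(N^2)$, for all large $N$ that are powers of two.

\section{Constructing a graph that divides by two}\label{sec:graph}

Fix $\eta\in\{\pm1\}^N$. We measure the violation of~\eqref{eq:system} by
\[
 \err_\eta(t,u):=\sum_{i=1}^N\Big(|t_i-t_{i-1}|+|2u_i-u_{i-1}-\eta_it_i|\Big).
\]
In this section we build a graph $G_\eta$ for which the defect dominates this quantity.

\paragraph{Spins and terms.}
A \emph{spin} is a variable with values $\pm1$, and a \emph{literal} is a spin or its
negative. A \emph{term} is a set of two or three literals on distinct spins. It is
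\emph{satisfied} if all its literals equal $+1$.

A list of spins and terms defines a graph with one vertex for each spin and one for each
term. If a term contains $-\xi$, we join it to the spin $\xi$ by an edge. If it contains
$+\xi$, we join it to $\xi$ by a path of length two through a new \emph{middle vertex}.
Every assignment $\sigma$ of the spins gives a stable set. It consists of the spins with
value $+1$, the middle vertices whose spin has value $-1$, and the satisfied terms. Let
$\chi(\sigma)$ be its characteristic vector. For a weight vector $c$ we have
\[
 F_c(\sigma):=8\,c\chi(\sigma)=\sum_{\text{terms }\tau}2^{3-|\tau|}c_\tau\prod_{\ell\in\tau}(1+\ell)
 \;+\;(\text{an affine function of }\sigma).
\]
A \emph{slack} on a pair of spins $\xi\xi'$ consists of the two terms $\{\xi,\xi'\}$ and
$\{\xi,-\xi'\}$. It adds a multiple of $\xi\xi'$ and an affine function to $F_c$. Every
real multiple can be obtained with non-negative weights.

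\paragraph{Fans.}
Let $A,B,C$ be literals on distinct spins and let $\alpha,\beta\in\{\pm1\}$. The
\emph{fan} with these data consists of a new spin $z$, called its \emph{center}, the two
terms $\{\alpha z,\alpha A,B\}$ and $\{\beta z,\beta A,C\}$, and slacks on $zA$, $zB$ and
$zC$. The center occurs in no other term. If the two three-literal terms have weights $y$
and $y'$, then the fan, including all monomials that contain $z$, contributes
\begin{equation}\label{eq:fan}
 z\,\big(yAB+y'AC+\lambda_0+\lambda_1A+\lambda_2B+\lambda_3C\big)+\alpha yAB+\beta y'AC
\end{equation}
to $F_c$, up to an affine function of $A,B,C$. Here $\lambda_0,\ldots,\lambda_3$ depend on
$c$. We call $y$ the \emph{value} of the fan and $\Pi:=BC+\alpha AB+\beta AC$ its
\emph{pattern}.

\paragraph{The graph.}
The \emph{main spins} are $p$, $q$, $s_0,\ldots,s_N$, and $w_i,h_i$ for $i=1,\ldots,N$.
Within \emph{step $i$} we abbreviate
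\[
 a:=\eta_is_i,\qquad b:=\eta_is_{i-1},\qquad w:=w_i,\qquad h:=h_i .
\]
Step $i$ has slacks on $hw$ and $hp$, and the following five fans.
\[
\begin{array}{c|ccc|cc|l}
 j&A&B&C&\alpha&\beta&\text{pattern }\Pi_j\\ \hline
 0&q&a&-b&\eta_i&\eta_i&-ab+qs_i-qs_{i-1}\\
 1&w&a&b&1&1&\phantom{-}ab+wa+wb\\
 2&p&w&-a&1&1&-wa+pw-pa\\
 3&h&w&-b&1&-1&-wb+hw+hb\\
 4&h&p&-b&1&1&-pb+hp-hb
\end{array}
\]
Finally we put slacks on $qs_0$, $qs_N$ and $ps_N$. Let $G_\eta$ be the graph of these
spins and terms. It has $O(N)$ vertices. Let $v$ be the term $\{\alpha z,\alpha A,B\}$ of
fan $0$ in step $1$.

If the fans of step $i$ have values $y_0,\ldots,y_4$, then $\sum_jy_j\Pi_j$ and the two
slacks of the step add up, apart from an affine function, to
\begin{equation}\label{eq:step}
\begin{split}
 \Phi_i={}&y_0\,q(s_i-s_{i-1})+(y_1-y_0)\,ab-y_2\,pa-y_4\,pb\\
 &+w\big[(y_1-y_2)a+(y_1-y_3)b+y_2p\big]+h\big[(y_3-y_4)b+\mu w+\mu'p\big]
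\end{split}
\end{equation}
for some $\mu,\mu'\in\R$.

\paragraph{The point $x^0$.}
Give every spin an independent uniform \emph{coin} in $\{\pm1\}$. The vector $\omega$ of
all coins determines an assignment $\sigma(\omega)$ as follows.
\begin{itemize}
\item The spins $p,q,s_i,h_i$ are equal to their coins.
\item The spin $w_i$ is equal to its coin if $a=b=-p$ in step $i$, and to $p$ otherwise.
\item The center of a fan is equal to its coin if $B=-C$, and to $AB$ otherwise.
\end{itemize}
We call these assignments \emph{ground states} and set
$x^0:=\E[\chi(\sigma(\omega))]$. This point lies in the integral hull of $\FRAC(G_\eta)$.

\begin{lemma}\label{lem:H12}
For $P=\FRAC(G_\eta)$, the pair $(x^0,v)$ satisfies (H1) for every $\kappa\le3/16$, and it
satisfies (H2).
\end{lemma}
\begin{proof}
The slack of an edge constraint at $v$ is the probability that the corresponding literal
of $v$ equals $+1$ while $v$ is not satisfied. In the fan of $v$ we have $B=-C$ with
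probability $\frac12$, and given this event, $z,A,B$ are independent and uniform. So the
slack is at least $\frac12\cdot\frac38$, which gives (H1).

For (H2) we construct weights $\hat c\ge0$, supported on the terms and with $\hat c_v=1$,
and an affine function $\Lambda$ such that
\begin{equation}\label{eq:certificate}
 F_{\hat c}(\sigma)\le\Lambda(\sigma)\quad\text{for all $\sigma$, with equality for all ground states.}
\end{equation}
Let $u_0:=0$ and $u_i:=(u_{i-1}+\eta_i)/2$. Then $|u_i|\le1$, so in step $i$ the number
$\theta:=\eta_iu_i=(1+\eta_iu_{i-1})/2$ lies in $[0,1]$. Give both three-literal terms of
fan $j$ the weight $y_j$, where
\[
 y_0=y_1=1,\qquad y_2=\tfrac{1+\theta}2,\qquad y_3=y_4=1-\theta .
\]
Choose the slacks so that $\lambda_1=\lambda_2=\lambda_3=0$ in every fan and $\mu=\mu'=0$
in every step. We have $zA(B+C)\le1+BC$, with equality in ground states. So up to an
affine function, \eqref{eq:fan} is at most $y\Pi$, again with equality in ground states.

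In~\eqref{eq:step} the bracket multiplying $w$ is
$\frac{1-\theta}2a+\theta b+\frac{1+\theta}2p$. It vanishes if $a=b=-p$, and its product
with $p$ is never negative. Hence $\Phi_i$ is at most its value at $w=p$, with equality in
ground states. Up to a constant, that value is
\[
 q(s_i-s_{i-1})-\theta\,pa+(2\theta-1)\,pb=q(s_i-s_{i-1})-u_i\,ps_i+u_{i-1}\,ps_{i-1}.
\]
The sum over $i$ telescopes to $qs_N-qs_0-u_Nps_N$, which we cancel with the last three
slacks. This proves~\eqref{eq:certificate}.

Suppose that $x^0+\varepsilon e_v$ is a convex combination of stable sets. All edges
between a spin and a middle vertex are tight at this point, hence for each of these stable
sets. If we read off an assignment $\sigma$ from the spin vertices of such a set, then
every term in the set is satisfied by $\sigma$. So its $\hat c$-weight is at most
$\Lambda(\sigma)/8$. The spin coordinates of $x^0+\varepsilon e_v$ and $x^0$ agree, and
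averaging gives
\[
 8\hat c(x^0+\varepsilon e_v)\le\Lambda(\E[\sigma(\omega)])=8\hat cx^0 .
\]
Thus $\varepsilon\le0$.
\end{proof}

We come to the key lemma, which says that every integral weight vector pays for its
violation of~\eqref{eq:system}.

\begin{lemma}\label{lem:key}
There is an absolute constant $\kappa_0>0$ with the following property. For every $\eta$
and every integral weight vector $c$ on $G_\eta$ there are $t,u\in\Z^{\{0,\ldots,N\}}$
with $t_0=c_v$, $u_0=0$ and $\Delta(c)\ge\kappa_0\err_\eta(t,u)$.
\end{lemma}
\begin{proof}
Let $y_j^{(i)}\in\Z$ be the value of fan $j$ in step $i$. We set
\[
 t_0:=y_0^{(1)}=c_v,\qquad u_0:=0,\qquad
 t_i:=y_1^{(i)},\qquad u_i:=\eta_i\big(2y_2^{(i)}-y_1^{(i)}\big)\qquad(i\ge1).
\]
Let $f(\omega):=F_c(\sigma(\omega))$, so that $8\Delta(c)\ge\max f-\E f$. For a spin $\xi$,
let $\omega^\xi$ be $\omega$ with the coin of $\xi$ flipped, and put
$D_\xi:=\max_\omega|f(\omega)-f(\omega^\xi)|$. The first claim is a simple instance of the
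advantage over a random assignment in bounded occurrence constraint
satisfaction~\cite{Has}.

\begin{claim}\label{cl:global}
$\max f-\E f\ge2^{-27}\sum_{\xi\ne p,q}D_\xi$.
\end{claim}
\begin{proofofclaim}
Write $f=\sum_if_i$, where $f_i$ depends only on the $11$ coins of
$p,q,s_{i-1},s_i,w_i,h_i$ and the five centers of step $i$. Divide the spins other than
$p,q$ into $16$ classes, according to their role ($s$, $w$, $h$, or one of the five
centers) and the parity of their index. No $f_i$ involves two spins of the same class.

Fix a class $X$. Then $f=g+\sum_{\xi\in X}\omega_\xi g_\xi$, where $g$ and the $g_\xi$ do
not depend on the coins in $X$. Choosing these coins optimally and the others at random
gives $\max f\ge\E f+\sum_{\xi\in X}\E|g_\xi|$. Each $g_\xi$ depends on at most $22$ coins
and has $\max|g_\xi|=D_\xi/2$. Hence $\E|g_\xi|\ge2^{-23}D_\xi$. Now average over the
classes.
\end{proofofclaim}

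For $1\le i\le N$, let $W_i$ consist of $s_{i-1}$ together with the spins $w$ and the
centers of steps $i-1$ and $i$. For $i=1$, all references to step $i-1$ are to be omitted.

\begin{claim}\label{cl:local}
Let $c$ be any real weight vector. If $D_\xi=0$ for all $\xi\in W_i$, then $t_i=t_{i-1}$
and $2u_i=u_{i-1}+\eta_it_i$.
\end{claim}
\begin{proofofclaim}
\emph{Flipping a center.} For each of the five fans, all four values of $(A,B)$ occur in
ground states with $B=-C$. For $j\ne2$ this is seen by taking $w=p$. For $j=2$ the
condition is $w=a$, and taking $a=b$ allows $w=a$ for both values of $p$. In these states
the center can be flipped on its own, so by~\eqref{eq:fan}
\[
 (y-y')AB+\lambda_0+\lambda_1A+(\lambda_2-\lambda_3)B=0\qquad\text{for all }A,B\in\{\pm1\}.
\]
Thus $y=y'$, $\lambda_0=\lambda_1=0$ and $\lambda_2=\lambda_3$. In every ground state the
first summand of~\eqref{eq:fan} is therefore
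\[
 z(yA+\lambda_2)(B+C)=AB(yA+\lambda_2)(B+C)=(y+\lambda_2A)(1+BC).
\]
So on ground states, steps $i-1$ and $i$ contribute to $F_c$ the quadratic form
$\Phi_{i-1}+\Phi_i$, a constant, and monomials of odd degree in the main spins.

Below we compare two ground states that differ by flipping one coin of $W_i$, and in only
one main spin. Negating all main spins in both states gives another such pair. Both pairs
have $F_c$-difference zero, and adding the two equations cancels the monomials of odd
degree. Hence the flip does not change $\Phi_{i-1}+\Phi_i$ (to which the slack on $qs_0$
is added if $i=1$).

\emph{Flipping $w_i$.} This is possible when $a=b=-p$, for both values of $h$.
From~\eqref{eq:step} we get $(y_1-y_2)+(y_1-y_3)-y_2=0$ in step $i$, that is,
\begin{equation}\label{eq:tie}
 y_3^{(i)}=2y_1^{(i)}-2y_2^{(i)} .
\end{equation}

\emph{Flipping $s_{i-1}$.} Let the coins of $w_{i-1}$ and $w_i$ be equal to $p$. Then
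$w_{i-1}=w_i=p$ before and after the flip. For $i\ge2$, the coefficient of $s_{i-1}$ in
$\Phi_{i-1}+\Phi_i$ is
\[
\begin{split}
 &\big(y_0^{(i-1)}-y_0^{(i)}\big)q+\big(y_1^{(i-1)}-y_0^{(i-1)}\big)s_{i-2}
 +\big(y_1^{(i)}-y_0^{(i)}\big)s_i+\eta_i\big(y_3^{(i)}-y_4^{(i)}\big)h_i\\
 &\qquad+\Big(\eta_i\big(y_1^{(i)}-y_3^{(i)}-y_4^{(i)}\big)-u_{i-1}\Big)p .
\end{split}
\]
For $i=1$ the summand with $s_{i-2}$ is absent and the coefficient of $q$ is changed by the
slack. This expression vanishes for all values of the spins in it, so all its coefficients
are zero. Those of $q$, $s_{i-2}$ and $s_i$ give $t_i=t_{i-1}$ (for $i=1$, the one of $s_1$
suffices). That of $h_i$ gives $y_4^{(i)}=y_3^{(i)}$. Finally, that of $p$
and~\eqref{eq:tie} give
\[
 u_{i-1}=\eta_i\big(y_1^{(i)}-2y_3^{(i)}\big)=\eta_i\big(4y_2^{(i)}-3y_1^{(i)}\big)=2u_i-\eta_it_i .
\]
\end{proofofclaim}

Regard $t_i-t_{i-1}$, $2u_i-u_{i-1}-\eta_it_i$ and the differences
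$f(\omega)-f(\omega^\xi)$ for $\xi\in W_i$ as linear forms in $c$. By
Claim~\ref{cl:local}, the first two vanish on the common kernel of the others, so they are
linear combinations of them. All these forms involve only steps $i-1$ and $i$. Up to
renaming the vertices, they depend only on $\eta_{i-1}$, $\eta_i$ and on whether $i=1$.
Hence there is an absolute constant $K_0$ with
\[
 |t_i-t_{i-1}|+|2u_i-u_{i-1}-\eta_it_i|\le K_0\sum_{\xi\in W_i}D_\xi .
\]
Every spin lies in at most two of the sets $W_i$. Summing over $i$ and applying
Claim~\ref{cl:global} finishes the proof.
\end{proof}

\section{Random sign vectors}

Next we show that for most $\eta$, small integers cannot come close to
solving~\eqref{eq:system}. Multiplied out, the system says that
$t_0\sum_i2^{i-1}\eta_i$ is divisible by $2^N$. For a fixed $t_0$ and a fixed list of small
errors, the corresponding statement is exponentially unlikely, and there are too few such
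lists to make up for that.

From now on $\delta:=\frac1{30}$. We will twice use the estimate
\begin{equation}\label{eq:ball}
 \big|\{r\in\Z^m\mid\|r\|_1\le k\}\big|\le\sum_{r\in\Z^m}32^{\,k-\|r\|_1}
 =32^k\Big(\frac{33}{31}\Big)^m\le2^{5k+0.091m}.
\end{equation}

\begin{lemma}\label{lem:signs}
All but a $2^{-\Omega(N)}$ fraction of the vectors $\eta\in\{\pm1\}^N$ satisfy
\[
 \err_\eta(t,u)\ge\delta\min\{|t_0|,N\}
\]
for all $t,u\in\Z^{\{0,\ldots,N\}}$ with $u_0=0$ and $|t_0|\le2^{\delta N}$.
\end{lemma}
\begin{proof}
Suppose that $t,u$ violate the inequality for $\eta$. Then $t_0\ne0$. Put
$d_i:=t_i-t_{i-1}$ and $r_i:=2u_i-u_{i-1}-\eta_it_i$, so that
$\|(d,r)\|_1<\delta\min\{|t_0|,N\}$. In particular
$(1-\delta)|t_0|\le|t_i|\le(1+\delta)|t_0|$ for all $i$. Telescoping gives
\begin{equation}\label{eq:telescope}
 2^Nu_N=\sum_{i=1}^N2^{i-1}(\eta_it_i+r_i),
\end{equation}
and hence $|u_N|\le2|t_0|$. By~\eqref{eq:ball}, the tuple $(t_0,u_N,d,r)$ takes at most
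\[
 O(2^{2\delta N})\cdot2^{5\delta N+0.182N}\le O(2^{0.42N})
\]
values.

Fix such a tuple, which fixes all $t_i$. Suppose that two different sign vectors
satisfy~\eqref{eq:telescope} and agree in all odd positions. If $i$ is the last position in
which they differ, then
\[
 2^{i-1}(1-\delta)|t_0|\le2^{i-1}|t_i|\le\sum_{j<i,\ j\text{ even}}2^{j-1}|t_j|
 \le\tfrac13\,2^{i-1}(1+\delta)|t_0| ,
\]
which is false. So each tuple accounts for at most $2^{\lceil N/2\rceil}$ sign vectors, and
the lemma fails for at most $O(2^{0.92N})$ of them.
\end{proof}

\section{An $\Omega(n^2)$ bound for planar graphs of treewidth three}

It remains to look at the structure of $G_\eta$ and to lower its degrees. A \emph{stacked
triangulation} is a plane graph obtained from $K_4$ by repeatedly inserting a vertex into a
face and joining it to the three corners.

\begin{lemma}\label{lem:stacked}
The graph $G_\eta$ is a spanning subgraph of a stacked triangulation.
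\end{lemma}
\begin{proof}
Start with $p,q,s_0,s_1$, and insert $s_i$ into the face $pqs_{i-1}$ for $i=2,\ldots,N$.
For every $i$, insert $w_i$ into $ps_{i-1}s_i$ and then $h_i$ into $ps_{i-1}w_i$. Now the
triples of spins that carry the $5N$ fans are distinct faces. Insert the center of each fan
into its face, and its two three-literal terms into the new faces $zAB$ and $zAC$. Every
pair that carries a slack is an edge of the triangulation, and we insert each of its terms
into a face at that edge. Finally, insert each middle vertex into a face at the edge
between its term and its spin.
\end{proof}

Lowering degrees along a tree decomposition can cost one unit of treewidth in
general~\cite{MS}. Here it costs nothing, because a vertex of $K_4$ lies in only three
triangles.

\begin{lemma}\label{lem:cubic}
Let $G$ be a spanning subgraph of a stacked triangulation with $m$ vertices. By stretching
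its vertices, $G$ can be turned into a planar graph with $O(m)$ vertices, maximum degree at
most $3$ and treewidth at most $3$.
\end{lemma}
\begin{proof}
Call the initial $K_4$ and the $K_4$ formed by each insertion a \emph{tetrahedron}. Let $T$
be the tree whose nodes are the tetrahedra and their triangles, with adjacency given by
inclusion. It has $O(m)$ nodes, and its leaves are the faces of the triangulation. The
nodes that contain a vertex $u$ form a subtree $T_u$. Assign each edge of $G$ to one of the
two faces that contain it. Stretch every vertex $u$ into $T_u$, and let each edge $uu'$ of
$G$ join the copies of $u$ and $u'$ at its assigned face. The result has $O(m)$ vertices.

\emph{Degree.} In $T_u$, a tetrahedron has three neighbors and a triangle has at most two.
A face has one neighbor and receives at most two edges of $G$ at $u$.

\emph{Planarity.} The tree $T_u$ has a plane drawing whose leaves appear in the same cyclic
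order as the faces around $u$. This holds when $u$ is created, as $T_u$ is then a star with
three leaves. It is preserved by an insertion into a face at $u$, which makes the
corresponding leaf branch into two consecutive leaves. Draw $T_u$ in this way in a small
disc around $u$. Each edge at $u$ is attached to the leaf of one of the two faces next to
it, so no crossings arise.

\emph{Treewidth.} For each node of $T$, form a bag from the at most four copies at this
node. Every edge of $G$ lies in the bag of a face. An edge of $T$ joins a tetrahedron to
one of its triangles, and it corresponds to three disjoint paths of length two. Replace it
by a path of bags that advances along these three paths one vertex at a time, each time
adding the next vertex before dropping its predecessor. These bags have size at most four,
so we obtain a tree decomposition of width at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
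For large $N$, choose $\eta$ as in Lemma~\ref{lem:signs} and let
$\kappa:=\min\{\delta,\kappa_0\delta\}$. Lemma~\ref{lem:H12} gives (H1) and (H2) for
$\FRAC(G_\eta)$, and Lemmas~\ref{lem:key} and~\ref{lem:signs} give (H3). By
Lemma~\ref{lem:rank}, the rank is $\Omega(N^2)$. Lemmas~\ref{lem:stacked}
and~\ref{lem:cubic} turn $G_\eta$ into a graph of the required kind with $O(N)$ vertices,
and stretching does not decrease the rank.
\end{proof}

\section{Removing the randomness}

For Theorem~\ref{thm:explicit} we replace~\eqref{eq:system} by an explicit system. It
combines the Chinese remainder code with short inner codes that are found by exhaustive
search, in the manner of code concatenation (compare~\cite{Jus}). An \emph{addition
system} is a list of equations of the forms $y=y'$ and $y=y'+y''$, where $y$ is distinct
from the variables on the right. The \emph{error} of an assignment is the sum of the
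absolute differences between the two sides.

\begin{lemma}\label{lem:explicit}
There is a constant $\kappa_1>0$ such that for large $N=2^L$ one can construct, in time
polynomial in $N$, an addition system with $O(N)$ equations and a variable $t$ such that
\begin{enumerate}
\item[(a)] there is a non-negative real solution with $t=1$;
\item[(b)] every integral assignment with $0<|t|\le2^{\kappa_1N}$ has error at least
$\kappa_1N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1\le m<2^L$ have binary digits $m_\ell=1,m_{\ell-1},\ldots,m_0$. Horner's rule
computes $my$ from a variable $y$ as $z_0$, using new variables and the $O(L)$ equations
\[
 z_\ell=y,\qquad z'_k=z_{k+1}+z_{k+1},\qquad z_k=z'_k+m_ky\qquad(k=\ell-1,\ldots,0).
\]
A difference of $r$ in an equation for $z_k$ or $z_k'$ changes $z_0$ by $2^kr$.

For a prime $p$ with $N/2<p<N$ and for $1\le a<p$, the \emph{block} $(p,a)$ introduces a
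new variable $y$, computes $py$ and $at$ in this way, and equates the two results. For
$t=1$ it has a non-negative solution with $y=a/p$. If an integral assignment has error at
most $\delta L$ on the block, then $at-py$ lies in
\[
 S:=\Big\{\sum_{k=0}^{L-1}2^kr_k\ \Big|\ r\in\Z^L,\ \|r\|_1\le\delta L\Big\}.
\]
By~\eqref{eq:ball} we have $|S|\le2^{0.26L}$, so $|S|^2<p-1$. Hence there is a multiplier
$1\le a_p<p$ such that $a_ps\not\equiv s'\pmod p$ for all $s,s'\in S$ with $p\nmid s$. We
find it by trying all candidates.

Our system consists of the blocks $(p,1)$ and $(p,a_p)$ for all these primes. There are
$\Theta(N/L)$ of them, so we have $O(N)$ equations, and (a) holds. If both blocks of $p$
have error at most $\delta L$, then $t\equiv s$ and $a_pt\equiv s'\pmod p$ for some
$s,s'\in S$, which forces $p\mid t$. An integer $t$ with $0<|t|\le2^{\kappa_1N}$ is
divisible by at most $\kappa_1N/(L-1)$ of the primes. For small $\kappa_1$ this is at most
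half of them. The others contribute an error of $\Omega(N/L)\cdot\delta L=\Omega(N)$, which
gives (b) after decreasing $\kappa_1$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\emph{From equations to stars.} We use the expander replacement of~\cite{PY}. For every $k$
one can construct in polynomial time a graph of bounded degree, with between $k$ and $4k$
vertices, in which every set $U$ of at most half the vertices has $\Omega(|U|)$ outgoing
edges~\cite{GG}. For each variable with $k$ occurrences in the system of
Lemma~\ref{lem:explicit}, take such a graph and call its vertices the
\emph{representatives} of the variable. Subdivide every edge once, and reserve a separate
representative for each occurrence. For each equation, join the representative on the left
to the one or two representatives on the right. The resulting graph $H$ has $O(N)$ vertices
and bounded degree.

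Every equation now corresponds to an induced star, whose center is its left hand side. We
also count each half of a subdivided edge as a star with one leaf. For a weight vector $c$
let
\[
 \res(c):=\sum_{\text{stars}}\big|c(\text{center})-c(\text{leaves})\big| ,
\]
where $c(U):=\sum_{u\in U}c_u$. Let $v$ be a representative of $t$. By (a) there is a
vector $\hat c\ge0$ with $\res(\hat c)=0$ and $\hat c_v=1$.

Given an integral $c$, assign to each variable an integral median of the weights of its
representatives. Applying expansion to the level sets of $c$ shows that the representatives
deviate from their medians by $O(\res(c))$ in total. So for a constant $K_1$, this
assignment has error at most $K_1\res(c)$, and $|t-c_v|\le K_1\res(c)$. Let
$|c_v|\le2^{\kappa_1N-1}$. Then either $K_1\res(c)\ge|c_v|/2$, or
$0<|t|\le2^{\kappa_1N}$ and (b) applies. In both cases
\begin{equation}\label{eq:res}
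 \res(c)\ge\Omega(\min\{|c_v|,N\}).
\end{equation}

\emph{From stars to a hard pair.} Greedily color the stars with $K=O(1)$ colors so that
stars of the same color are disjoint and not joined by an edge. By allowing unused colors
we may assume that $K\ge2$ and that $v$ lies in at most $K/2$ stars. Let $V_j$ be the union
of the stars of color $j$. Form $G$ from $H$ by adding a clique $g_1,\ldots,g_K$ and
joining $g_j$ to all vertices of $H$ outside $V_j$.

Choose a random stable set as follows. Pick $j$ uniformly and take $g_j$. From each star of
color $j$, take either the center or all leaves, with probability $\frac12$ each. Let $x^0$
be the mean of the characteristic vector. All coordinates of $x^0$ are at most $\frac12$
and $x^0_v\le\frac14$, so (H1) holds for $\kappa\le\frac14$.

Extend $\hat c$ by $\hat c_{g_j}:=\hat c(V(H))-\frac12\hat c(V_j)$. The heaviest stable
sets inside $V_j$ have weight $\frac12\hat c(V_j)$. So every stable set of $G$ has weight
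at most $\hat c(V(H))$, and our random sets attain this value. Since $\hat c_v>0$, (H2)
follows.

For any $c$ and any $j$, taking the heavier side of each star of color $j$ beats the random
choice by half the contribution of these stars to $\res(c)$. Averaging over $j$ gives
$\Delta(c)\ge\res(c)/(2K)$. Together with~\eqref{eq:res}, this is (H3) for a small constant
$\kappa$.

By Lemma~\ref{lem:rank}, $\FRAC(G)$ has rank $\Omega(N^2)$. The graph $G$ has $O(N)$ edges.
Stretching each vertex into a path with one copy for each incident edge gives maximum
degree at most $3$ and $O(N)$ vertices.
\end{proof}

We end with two remarks. First, on graphs of bounded treewidth a constant number of levels
of the Sherali-Adams hierarchy describes the stable set polytope~\cite{BO}. So
Theorem~\ref{thm:main} gives instances on which that hierarchy needs $O(1)$ levels, while
Gomory-Chvátal cuts need as many rounds, up to a constant factor, as on any polytope in the
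cube. Second, we have not obtained the conclusions of Theorems~\ref{thm:main}
and~\ref{thm:explicit} simultaneously. An explicit sign vector with the property in
Lemma~\ref{lem:signs} would achieve this.

\appendix

\section{Other natural relaxations}

We prove Corollary~\ref{cor:others}. Let $G=(V,E)$ be the graph from
Theorem~\ref{thm:explicit}. Each case is an application of Lemma~\ref{lem:transfer} to a
textbook reduction.

\paragraph{Set covering.}
The map $x\mapsto\mathbf1-x$ takes $\FRAC(G)$ onto
$\{x\in[0,1]^V\mid x_u+x_v\ge1\text{ for all }uv\in E\}$.

\paragraph{Set partitioning.}
Adding a slack variable for every edge maps $\FRAC(G)$ onto a polytope
$Q=\{x\in[0,1]^m\mid Ax=\mathbf1\}$ with $m=O(n)$. Here $A$ is a $0/1$ matrix with three
ones in every row and at most three in every column.

\paragraph{Knapsack.}
Let $A_1,A_2,\ldots$ be the rows of $A$, and put $a:=\sum_i4^iA_i$ and $\beta:=\sum_i4^i$.
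The face $ax=\beta$ of $\{x\in[0,1]^m\mid ax\le\beta\}$ contains $Q$. It has the same
integral points as $Q$, because $A_ix\in\{0,\ldots,3\}$ for $x\in\{0,1\}^m$ and expansions
in base $4$ are unique.

\paragraph{Maxcut.}
Add to $G$ a vertex $o$ that is adjacent to all others. The cycle relaxation of the new
graph has a variable $y_e\in[0,1]$ for every edge, and the constraints
\[
 \sum_{e\in J}(1-y_e)+\sum_{e\in C\setminus J}y_e\ge1
 \qquad\text{for all cycles $C$ and all $J\subseteq C$ with $|J|$ odd.}
\]
We apply Lemma~\ref{lem:transfer} to $\FRAC(G)'$, which has rank $\Omega(n^2)$ and
satisfies the odd cycle inequalities of $G$. Define $\varphi$ by $y_{ov}=x_v$ and
$y_{uv}=x_u+x_v$.

The constraints for triangles through $o$ clearly hold. A longer cycle through $o$ has a
chord, so its constraints follow from those of two shorter cycles. Now let $C$ be a cycle
of $G$. If $J=C$, the left hand side is $|C|-2\sum_{v\in V(C)}x_v\ge1$. Otherwise some
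maximal path in $J$, say from $u$ to $v$, has an odd number of edges. Its edges contribute
at least their alternating sum, which is $1-x_u-x_v$. The edges of $C\setminus J$ at $u$
and $v$ contribute at least $x_u+x_v$. So $\varphi$ maps into the relaxation, and in fact
into the face on which $y_{uv}=y_{ou}+y_{ov}$ for all $uv\in E$. The integral points of
this face are images of stable sets.

\paragraph{ATSP.}
The subtour relaxation has a variable $y\ge0$ for every arc of the complete digraph. It
requires in-degree and out-degree $1$ at every city, and total value at least $1$ on the
arcs that leave any non-empty proper set of cities.

We start from $Q$. Create a \emph{row city} for each row of $A$, and cities
$o_1,\ldots,o_m$, where $o_{m+1}:=o_1$. If column $j$ has its ones in the rows
$r_1,\ldots,r_k$, create further cities $g_0,\ldots,g_{2k+1}$ for it, and consider the two
routes
\[
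\begin{array}{ll}
 \text{forward:}&o_j,\ g_0,g_1,\ r_1,\ g_2,g_3,\ r_2,\ \ldots,\ r_k,\ g_{2k},g_{2k+1},\ o_{j+1},\\[2pt]
 \text{backward:}&o_j,\ g_{2k+1},g_{2k},\ldots,g_1,g_0,\ o_{j+1}.
\end{array}
\]
Let $\varphi$ put $x_j$ on the forward arcs of column $j$, $1-x_j$ on its backward arcs,
and $0$ on all arcs that belong to no route. This uses $O(n)$ cities and $O(n)$ arcs.

For $x\in Q$ the degree constraints hold. Moreover, $\varphi(x)$ is an average of closed
walks, each of which visits all cities other than the row cities. So the subtour constraint
holds for every set that separates two such cities. For any other set, either the set or
its complement consists of row cities only. No route has an arc between two row cities, so
the constraint follows from the degree constraints.

Finally, consider the face on which the arcs outside the routes vanish and the subtour
constraints of all pairs $\{g_{2l},g_{2l+1}\}$ are tight. It contains $\varphi(Q)$. On this
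face the two arcs within each pair sum to $1$. The degree constraints at
$g_0,\ldots,g_{2k+1}$ then force all forward arcs of column $j$ to have a common value
$x_j$, and all its backward arcs to have value $1-x_j$. The degree constraints at the row
cities give $Ax=\mathbf1$. Hence the face equals $\varphi(Q)$, and its integral points are
images of integral points of $Q$. \qed

\end{document}
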